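\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}

\title{A Short Proof of a $12/\eps$ Bound on $\eps$-nets for Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rounding algorithms for the geometric hitting set problem inherit their approximation factors from bounds on $\eps$-nets. For disks in the plane, Bus, Garg, Mustafa and Ray obtained nets of size $13.4/\eps$ in expected time $O(n\log n)$. Their construction is recursive, has two special constructions as base cases, and is analyzed by a summation over the sizes of the subproblems.

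We give a shorter proof of their theorem, with the constant improved to $12$. The net is read off a run of the standard randomized incremental convex hull algorithm on the lifted points: a point is kept if its insertion destroys a pair of adjacent facets that is in conflict with at least $\eps n$ points. The size bound follows from Euler's formula and one integral.
\end{abstract}

\section{Introduction}

In the hitting set problem for disks, the input is a set $P$ of $n$ points and a family of disks in the plane, and one looks for a smallest subset of $P$ that meets every disk. The problem is NP-hard. Local search gives an approximation scheme~\cite{MR10}, while near-linear running times have come from rounding with $\eps$-nets.

\paragraph{Rounding via $\eps$-nets.}
A set $N\subseteq P$ is an \emph{$\eps$-net} for disks if it meets every disk that contains at least $\eps n$ points of $P$. By the theorem of Haussler and Welzl~\cite{HW87}, a random sample of size $O(\frac1\eps\log\frac1\eps)$ is likely to be one. Br\"onnimann and Goodrich~\cite{BG95} showed how nets of size $c/\eps$ yield an approximation factor proportional to $c$, and Agarwal and Pan~\cite{AP14} made this reduction run in near-linear time. Both the value of $c$ and the time needed to find the net therefore matter.

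\paragraph{Bounds on $\eps$-nets.}
Matou\v{s}ek, Seidel and Welzl~\cite{MSW90} proved that disks admit nets of size $O(1/\eps)$. Simpler proofs were given by Pyrga and Ray~\cite{PR08} and by Har-Peled, Kaplan, Sharir and Smorodinsky~\cite{HKSS14}, but with large constants. Mustafa~\cite{M19} showed that a random sample, repeatedly repaired with a few random points from an unhit range, also has asymptotically optimal size. From below, about $2/\eps$ points can be necessary~\cite{PW90}.

The best explicit upper bound that we know of is $13.4/\eps$, due to Bus, Garg, Mustafa and Ray~\cite{BGMR16}, who also compute such a net in expected time $O(n\log n)$. They follow the sample-and-refine method of Chazelle and Friedman~\cite{CF90}, with one subproblem for each Delaunay edge of a random sample. Large subproblems are solved recursively. The others use a $2$-point net from~\cite{AAG14}, based on centerpoints, or a $10$-point net based on ham-sandwich cuts. The analysis bounds the numbers of shallow triples and quadruples, deduces the expected number of subproblems in each range of sizes, and ends with two inductions, one for size and one for time.

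\subsection*{Our Contributions}

We prove the main theorem of~\cite{BGMR16}, with a smaller constant, without creating any subproblems.

\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ points in $\RR^2$ and let $0<\eps\le 1$. Then $P$ has an $\eps$-net for disks of size at most $12/\eps$, and such a net can be computed in expected time $O(n\log n)$.
\end{theorem}

The idea is to put $P$ in random order and to keep a set that contains the \emph{first} point of every disk with at least $\eps n$ points. Such a set is automatically a net, so nothing has to be repaired. The recursion, both base cases, the counts of shallow configurations and the size classes are all replaced by one inequality,~\eqref{eq:late} below. The running time is that of a textbook algorithm, whose short analysis we include.

Several ingredients come from earlier work. Covering an empty disk by the two disks at one Delaunay edge (Claim~\ref{claim:cover}) is the key geometric observation of~\cite{BGMR16}. Comparison with a sparser sample is the method of Clarkson and Shor~\cite{CS89} and of~\cite{CF90}. The hull algorithm is from~\cite{CS89}; the word \emph{flap} and its use in bounding the running time are from~\cite[Chapter~11]{BCKO08}; for backwards analysis see~\cite{S93}. Zhou, Cao and Zhang~\cite{ZCZ26} recently obtained an $O(\log n)$-competitive online hitting set algorithm for disks. They too select first points in a random order, analyze the order with exponential clocks, and pay separately for an initial segment. Our contribution is the selection rule of Algorithm~\ref{alg:net} and the bound on the size of its output.

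\section{A one-pass algorithm for computing $\eps$-nets for disks in the plane}
\label{sec:algorithm}

Throughout this section no four points of $P$ lie on a common circle or line. Section~\ref{sec:implementation} removes this assumption.

Lift each point $q=(x,y)$ to $\hat q=(x,y,x^2+y^2)$, and for $R\subseteq P$ let $C(R)$ be the convex hull of the lifted points of $R$. No four lifted points are coplanar, and they are in convex position. So for $|R|\ge4$, the hull $C(R)$ is a polytope with $|R|$ vertices and triangular facets. A point $q$ \emph{sees} a facet if $\hat q$ lies strictly on the outer side of its plane.

For $|R|\ge4$, a \emph{flap} of $R$ is a pair $\sigma$ of facets of $C(R)$ that share an edge. Its \emph{vertex set} $V(\sigma)$ consists of the four points of $R$ that span the two facets. Its \emph{conflict set} $K(\sigma)$ consists of the points of $P$ that see at least one of them. The outer side of either facet is the side away from the fourth vertex, so $K(\sigma)$ depends only on the two triangles and not on $R$. For $|R|\le3$ we give $R$ a single formal flap $\sigma$, with $V(\sigma)=R$ and $K(\sigma)=P\setminus R$. In all cases $|V(\sigma)|\le4$ and $V(\sigma)\cap K(\sigma)=\emptyset$. Call $\sigma$ \emph{heavy} if $|K(\sigma)|\ge\eps n$.

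\begin{algorithm}[ht]
\DontPrintSemicolon
\KwData{A set $P$ of $n$ points in $\RR^2$, and $0<\eps\le1$.}
Choose a uniformly random order $p_1,\dots,p_n$ of $P$. Write $P_i=\{p_1,\dots,p_i\}$, and set $N=\emptyset$.\;
\For{$i=1,\dots,n$}{
  \If{$p_i\in K(\sigma)$ for some heavy flap $\sigma$ of $P_{i-1}$}{add $p_i$ to $N$.}
}
\Return $N$.\;
\caption{An $\eps$-net from a random order}\label{alg:net}
\end{algorithm}

Note that the hull is built on all the earlier points, whether or not they were kept. We need three standard properties of flaps.

\begin{fact}\label{fact:flaps}
Let $R\subseteq P$.
\begin{enumerate}
\item[(a)] The number of flaps of $R$ is $\max\{1,\,3|R|-6\}$ if $|R|\ne3$, and $1$ if $|R|=3$. In particular it is nondecreasing in $|R|$ and at most $3|R|+1$.
\item[(b)] A flap $\sigma$ of any subset of $P$ is a flap of $R$ if and only if $V(\sigma)\subseteq R$ and $K(\sigma)\cap R=\emptyset$.
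\item[(c)] Let $\sigma$ be the flap at an edge of $C(R)$, and let $g$ be an affine function on $\RR^3$ that vanishes on this edge and is nonpositive on $C(R)$. Then every $q\in P$ with $g(\hat q)>0$ lies in $K(\sigma)$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (a) is Euler's formula. Part (b) restates the definition of a facet; for a formal flap, both sides say that $R=V(\sigma)$. For (c), the points on the outer side of neither facet form a convex wedge. It is bounded by the two halfplanes that extend the facets from the line of the edge. The function $g$ is nonpositive on both halfplanes, and hence on the wedge.
\end{proof}

The next claim is the only place where we use that the ranges are disks. It is the disk-growing argument of~\cite{BGMR16}, written for the whole hull. The upper facets take care of a disk that would grow into a halfplane before meeting a second point.

\begin{claim}\label{claim:cover}
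If a disk $D$ contains no point of $R\subseteq P$, then $D\cap P\subseteq K(\sigma)$ for some flap $\sigma$ of $R$.
\end{claim}

\begin{proof}
This is clear for $|R|\le3$. Otherwise let $c$ be the center of $D$, let $a$ be a point of $R$ nearest to $c$, and for $\mu\ge0$ put
\[
g_\mu(q)=\|a-c\|^2-\|q-c\|^2+\mu\|q-a\|^2 .
\]
This is an affine function of $\hat q$ that vanishes at $a$ and is positive on $D\cap P$. For $\mu=0$ it is nonpositive on $R$. Take the least $\mu\ge0$ for which it vanishes at a second point $b\in R$. Its zero set is then a supporting plane of $C(R)$ through $\hat a$ and $\hat b$. Since all facets are triangles, $\hat a\hat b$ is an edge, and Fact~\ref{fact:flaps}(c) applies to the flap at this edge.
\end{proof}

We can now prove the main estimate.

\begin{lemma}\label{lem:size}
Algorithm~\ref{alg:net} always returns an $\eps$-net, and $\Ex|N|\le 11.75/\eps$.
\end{lemma}

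\begin{proof}
Let $D$ be a disk with at least $\eps n$ points of $P$, and let $p_i$ be the first of them. By Claim~\ref{claim:cover}, some flap $\sigma$ of $P_{i-1}$ has $D\cap P\subseteq K(\sigma)$. This flap is heavy and $p_i\in K(\sigma)$, so $p_i\in N$. Thus $N$ is an $\eps$-net.

To bound its size, generate the random order by giving the points independent exponential arrival times of mean $\eps n$. Let $R_t$ be the set of points that have arrived by time $t$. Each point lies in $R_t$ with probability $F(t)=1-e^{-t/(\eps n)}\le t/(\eps n)$, so $\Ex|R_t|\le t/\eps$. We will pay for all of $R_{10}$, and charge the rest of $N$ to the flaps of $R_3$.

Consider all heavy flaps of all subsets of $P$. Call such a flap $\sigma$ \emph{late} if the first point of $K(\sigma)$ arrives after time $10$ and after all of $V(\sigma)$. By Fact~\ref{fact:flaps}(b), every point of $N\setminus R_{10}$ is the first point of $K(\sigma)$ for some late flap $\sigma$. Hence
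\[
|N|\le |R_{10}|+\text{number of late flaps}.
\]

Fix a heavy flap $\sigma$, and put $v=|V(\sigma)|\le4$ and $\lambda=|K(\sigma)|/(\eps n)\ge1$. The first arrival time in $K(\sigma)$ is exponential with rate $\lambda$, and is independent of the arrival times in $V(\sigma)$. Therefore
\[
\Pr[\sigma\text{ is late}]=\int_{10}^\infty F(t)^v\,\lambda e^{-\lambda t}\,dt
\qquad\text{and}\qquad
\Pr[\sigma\text{ is a flap of }R_3]=F(3)^v e^{-3\lambda}.
\]
Let $t\ge10$. As $F$ is concave and $F(0)=0$, we have $F(t)/F(3)\le t/3$. As $\lambda\le e^{\lambda-1}\le e^{(\lambda-1)(t-3)}$, we have $\lambda e^{-\lambda(t-3)}\le e^{-(t-3)}$. So
\begin{equation}\label{eq:late}
\frac{\Pr[\sigma\text{ is late}]}{\Pr[\sigma\text{ is a flap of }R_3]}
\;\le\;\int_{10}^\infty\Big(\frac t3\Big)^4e^{3-t}\,dt
\;=\;\frac{15464}{81\,e^7}\;<\;0.175 .
\end{equation}
Here we used $\int_x^\infty t^4e^{-t}\,dt=(x^4+4x^3+12x^2+24x+24)e^{-x}$ and $e^7>1096$.

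By Fact~\ref{fact:flaps}(a), the expected number of flaps of $R_3$ is at most $9/\eps+1\le10/\eps$. Summing over all heavy flaps, \eqref{eq:late} gives
\[
\Ex|N|\;\le\;\frac{10}{\eps}+0.175\cdot\frac{10}{\eps}\;=\;\frac{11.75}{\eps}.\qedhere
\]
\end{proof}

It remains to check that the usual incremental hull algorithm already has the information needed to select $N$.

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:net} can be implemented in expected time $O(n\log n)$.
\end{lemma}

\begin{proof}
Maintain $C(P_i)$ together with the bipartite graph that joins each facet to the points that see it. The first four steps take $O(n)$ time. Each later step $i$ removes the facets seen by $p_i$, and joins $\hat p_i$ to every edge on the boundary of the removed region. By Fact~\ref{fact:flaps}(c), the points that see a new facet are found by scanning the conflict set of the old flap at that edge. The flaps destroyed in step $i$ are exactly those with $p_i\in K(\sigma)$, and each $K(\sigma)$ is the union of two stored lists. So the step, including the test for a heavy flap, takes time proportional to the total conflict size of the flaps it destroys. No flap is destroyed twice. It thus suffices to bound the total conflict size of the flaps created in steps $1,\dots,n$.

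Given the set $P_i$, the point $p_i$ is uniform in it. By Fact~\ref{fact:flaps}(b), a flap $\sigma$ of $P_i$ was created in step $i$ only if $p_i\in V(\sigma)$, which has probability at most $4/i$. So in expectation a step creates at most $4(3i+1)/i\le16$ flaps. It also destroys at most $16$ in expectation, because the number of flaps never decreases.

Let $W_i$ be the total conflict size of the flaps of $P_i$. For $i<n$, the point $p_{i+1}$ is uniform in $P\setminus P_i$, so step $i+1$ destroys $\Ex W_i/(n-i)$ flaps in expectation. Hence $\Ex W_i\le16n$; also $W_n=0$. The flaps created in step $i$ therefore have expected total conflict size at most $(4/i)\,\Ex W_i\le 64n/i$. The sum over $i$ is $O(n\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Repeat Algorithm~\ref{alg:net} independently until $|N|\le12/\eps$. By Lemma~\ref{lem:size} and Markov's inequality, each run succeeds with probability at least $1-11.75/12=1/48$. Whether a run takes place depends only on the earlier runs, so the expected total time is at most $48$ times the bound of Lemma~\ref{lem:time}.
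\end{proof}

\section{Implementation}
\label{sec:implementation}

We work in the usual real RAM model. The arrival times occur only in the analysis. The algorithm needs a random permutation, and it reads coordinates only through the signs of $4\times4$ determinants with rows $(1,x,y,x^2+y^2)$.

Degenerate inputs are handled by a standard symbolic perturbation~\cite{ECS97}. Number the points $1,\dots,n$ and move the $j$th point by $\delta\,(j,j^2)$, where $\delta>0$ is small. There are finitely many sets $D\cap P$, and each is cut out by a disk with no point of $P$ on its boundary. For small $\delta$ these disks contain the same points as before, so a net for the perturbed set gives a net for $P$.

Each of the determinants becomes a polynomial in $\delta$. Its coefficient of $\delta^4$ is the determinant with rows $(1,j,j^2,j^2+j^4)$. This equals the Vandermonde determinant of the four indices times their sum, and so is nonzero. The perturbed set therefore satisfies the assumption of Section~\ref{sec:algorithm} for all small $\delta$. Each sign is that of the lowest nonzero coefficient, which takes constant time to find. This proves Theorem~\ref{thm:main} for every $P$.

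\section{Conclusion}

An $\eps$-net for disks of size $12/\eps$ can be obtained as a by-product of the randomized incremental construction of a convex hull. We leave two questions open.
\begin{itemize}
\item The optimal constant lies between $2$ and $12$. Most of our bound is the cost $10/\eps$ of the points that arrive early, although the algorithm need not keep all of them. What is the worst-case expected size of its output?
\item We have run no experiments. How does Algorithm~\ref{alg:net} compare in practice with the implementation of~\cite{BGMR16}, which gives nets of size about $9/\eps$ on the data sets tested there?
\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{AP14} P.~K. Agarwal and J.~Pan. Near-linear algorithms for geometric hitting sets and set covers. In \emph{Proc. 30th Symposium on Computational Geometry}, 2014.

\bibitem{AAG14} P.~Ashok, U.~Azmi, and S.~Govindarajan. Small strong epsilon nets. \emph{Computational Geometry} 47, 2014. arXiv:1208.2785.

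\bibitem{BCKO08} M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars. \emph{Computational Geometry: Algorithms and Applications}. Third edition, Springer, 2008.

\bibitem{BG95} H.~Br\"onnimann and M.~T. Goodrich. Almost optimal set covers in finite VC-dimension. \emph{Discrete \& Computational Geometry} 14, 1995.

\bibitem{BGMR16} N.~Bus, S.~Garg, N.~H. Mustafa, and S.~Ray. Tighter estimates for $\eps$-nets for disks. \emph{Computational Geometry} 53, 2016. arXiv:1501.03246.

\bibitem{CF90} B.~Chazelle and J.~Friedman. A deterministic view of random sampling and its use in geometry. \emph{Combinatorica} 10, 1990.

\bibitem{CS89} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete \& Computational Geometry} 4, 1989.

\bibitem{ECS97} I.~Z. Emiris, J.~F. Canny, and R.~Seidel. Efficient perturbations for handling geometric degeneracies. \emph{Algorithmica} 19, 1997.

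\bibitem{HKSS14} S.~Har-Peled, H.~Kaplan, M.~Sharir, and S.~Smorodinsky. Epsilon-nets for halfspaces revisited. arXiv:1410.3154, 2014.

\bibitem{HW87} D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete \& Computational Geometry} 2, 1987.

\bibitem{MSW90} J.~Matou\v{s}ek, R.~Seidel, and E.~Welzl. How to net a lot with little: small $\eps$-nets for disks and halfspaces. In \emph{Proc. 6th Symposium on Computational Geometry}, 1990.

\bibitem{M19} N.~H. Mustafa. Computing optimal epsilon-nets is as easy as finding an unhit set. In \emph{Proc. 46th ICALP}, LIPIcs 132, 87:1--87:12, 2019.

\bibitem{MR10} N.~H. Mustafa and S.~Ray. Improved results on geometric hitting set problems. \emph{Discrete \& Computational Geometry} 44, 2010.

\bibitem{PW90} J.~Pach and G.~Woeginger. Some new bounds for epsilon-nets. In \emph{Proc. 6th Symposium on Computational Geometry}, 1990.

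\bibitem{PR08} E.~Pyrga and S.~Ray. New existence proofs for $\eps$-nets. In \emph{Proc. 24th Symposium on Computational Geometry}, 2008.

\bibitem{S93} R.~Seidel. Backwards analysis of randomized geometric algorithms. In \emph{New Trends in Discrete and Computational Geometry}, Springer, 1993.

\bibitem{ZCZ26} M.~Zhou, Y.~Cao, and Z.~Zhang. Optimal online hitting set for disks via Delaunay graphs. arXiv:2611.31034, 2026.

\end{thebibliography}

\end{document}
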